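\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The thick sandwich problem for $(2+1)$-dimensional spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Wheeler's problem of recovering a vacuum spacetime from the induced metrics on two Cauchy surfaces. We show that two metrics of curvature less than $\kappa$, on a closed surface of genus at least $2$, bound at most one expanding $(2+1)$-dimensional spacetime of constant curvature $\kappa$. When the metrics are negatively curved and the curvature of the first lies below that of the second, this spacetime exists if and only if every measured lamination is longer for the second metric. We also prove that a hyperbolic manifold with one convex and one concave boundary component is determined by its boundary metric.
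\end{abstract}

\maketitle

\section{Introduction}

\subsection{The sandwich problem}

Wheeler proposed that the induced metrics on two Cauchy surfaces should determine the vacuum spacetime between them, just as initial and final positions determine a motion in mechanics \cite{BSW,Whe}. This is the \emph{thick sandwich conjecture}. The known results depend on the dimension.
\begin{itemize}
\item In dimension $3+1$ the problem resembles a Dirichlet problem for the wave equation, and it is not expected to be well posed in general. There are results on its infinitesimal (``thin'') version \cite{BO,BaFo}, notably when the momentum tensor is definite.
\item In dimension $2+1$ a vacuum spacetime has constant curvature $\kappa$, and the question becomes a form of the Weyl problem. For $\kappa=-1$, Prosanov, Schlenker and Smith \cite{PSS} recently proved that two metrics of curvature less than $-1$ bound a unique spacetime which expands at the initial surface and contracts at the final one. Existence had been obtained by Tamburelli. Smith \cite{Smi} proved a flat analogue, in which the two surfaces lie in two different spacetimes with the same holonomy. The Riemannian model for these statements is \cite{Sch06}.
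\end{itemize}
In these $(2+1)$-dimensional results the convex sides of the two surfaces face each other. We treat the remaining case, in which the spacetime expands at both surfaces. For convex surfaces and $\kappa\geq 0$, this is the only case that occurs, up to time reversal. We know of no earlier result on it.

\subsection{Slices and sandwiches}

Let $S$ be a closed oriented surface of genus $g\geq 2$, let $\cT$ be its Teichm\"uller space, and let $\kappa\in\{-1,0,1\}$. By a \emph{spacetime} we mean a maximal globally hyperbolic Lorentzian $3$-manifold of constant curvature $\kappa$, time-oriented and marked by $S$. A \emph{slice} is a smooth spacelike Cauchy surface. Its induced metric $h$ and its shape operator $B=\nabla n$, where $n$ is the future unit normal, satisfy
\begin{equation}\label{eq:GC}
\det B=\kappa-K_h~,\qquad d^\nabla B=0~.
\end{equation}
Conversely, every solution of \eqref{eq:GC} comes from a slice in a unique spacetime. The intrinsic condition $K_h<\kappa$ says that $B$ is definite. The slice is \emph{expanding} if $B>0$ and \emph{contracting} if $B<0$.

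\begin{definition}
A sandwich is the region of a spacetime between a slice $\Sigma_0$ and a slice $\Sigma_1$ lying in its strict future. Its boundary metrics are the isotopy classes of the induced metrics $h_0,h_1$. It is expanding if both slices are expanding.
\end{definition}

Sandwiches are considered up to isometries preserving the marking and the time orientation.

\subsection{Main results}

\begin{theorem}\label{thm:unique}
Let $h_0,h_1$ be smooth metrics on $S$ of curvature less than $\kappa$. There is at most one expanding sandwich with boundary metrics $(h_0,h_1)$. If there is one, then there is also one for every pair of metrics close enough to $(h_0,h_1)$.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $h_0,h_1$ have curvature less than $\kappa$. If $\kappa\geq 0$, they bound at most one sandwich of any type. If $\kappa=-1$, they bound at most one sandwich besides the one given by \cite{PSS}.
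\end{corollary}

In contrast with \cite{PSS}, there is an obstruction to existence. We denote by $\ell_h(\mu)$ the length of a measured lamination $\mu$ for a negatively curved metric $h$.

\begin{theorem}\label{thm:exist}
Let $h_0,h_1$ be smooth metrics with $\max K_{h_0}<\min K_{h_1}$ and $\max K_{h_1}<\min(\kappa,0)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an expanding sandwich with boundary metrics $(h_0,h_1)$.
\item There is a diffeomorphism $\varphi$ of $S$, isotopic to the identity, such that $\varphi^*h_1>h_0$.
\item $\ell_{h_1}(\mu)>\ell_{h_0}(\mu)$ for every non-zero measured lamination $\mu$.
\end{enumerate}
\end{theorem}

This has a consequence in which no spacetime appears.

\begin{corollary}\label{cor:lip}
Let $h_0,h_1$ be negatively curved, with $\max K_{h_0}\leq\min K_{h_1}$. Let $k$ be the supremum of $\ell_{h_0}(\gamma)/\ell_{h_1}(\gamma)$ over simple closed curves $\gamma$. If $k\geq 1$, then $k$ is the infimum of the Lipschitz constants of diffeomorphisms $(S,h_1)\to(S,h_0)$ isotopic to the identity.
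\end{corollary}

For hyperbolic metrics, and with homeomorphisms, this is Thurston's theorem \cite{Thu}. See \cite{GK} for maps which need not be injective. For general negatively curved metrics, lengthening all closed geodesics does not imply (ii), see \cite{GR}.

The uniqueness statement has a Riemannian counterpart, which complements \cite{Sch06}.

\begin{theorem}\label{thm:hyp}
A hyperbolic metric on $S\times[0,1]$ for which $S\times\{0\}$ is strongly concave and $S\times\{1\}$ is strongly convex is determined, up to isotopy, by the induced metric on the boundary.
\end{theorem}

Here ``strongly'' means that the second fundamental form is definite. We make no claim on boundary metrics whose curvature reaches $\kappa$, and we do not characterize the pairs that bound a sandwich when the curvature ranges overlap.

\subsection{Outline of the proofs and organization}

We say that a metric $h$ is \emph{admissible} if $K_h<\kappa$ and, when $\kappa=1$, every contractible closed geodesic has length greater than $2\pi$. Let $\cB_h$ be the set of positive solutions $B$ of \eqref{eq:GC}.

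Fix $a>\max(\kappa,0)$. A spacetime with an expanding slice contains a unique expanding slice $G_a$ with $\det B=a$. The third fundamental form of $G_a$ has constant negative curvature, so it defines a point $c_a\in\cT$. We thus get a map $c_a:\cB_h\to\cT$.

\begin{theorem}\label{thm:param}
For every admissible $h$, the map $c_a:\cB_h\to\cT$ is a diffeomorphism, and its inverse depends smoothly on $h$.
\end{theorem}

For $\kappa\leq 0$ this follows from \cite{TV,LS} and \cite{PSS}. The case $\kappa=1$ is proved here. For negatively curved $h$, an analogous statement with $c_a$ replaced by the conformal structure at infinity is \cite[Corollary 1.8]{Sch26}, which we do not use. We will prove the following statements.

\begin{proposition}\label{prop:nec}
The induced metric on an expanding slice is admissible. Every expanding sandwich is foliated by expanding slices.
\end{proposition}

\begin{lemma}\label{lem:proper}
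Let $\kappa=1$, let $h_k$ converge smoothly to an admissible metric, and let $B_k\in\cB_{h_k}$. If $c_a(B_k)$ is bounded in $\cT$, then a subsequence of $(B_k)$ converges smoothly.
\end{lemma}

\begin{proposition}\label{prop:top}
Near each of its points, $\cB_h$ is a manifold of dimension $6g-6$ depending smoothly on $h$. For $\kappa=1$ the space of admissible metrics is path connected.
\end{proposition}

\begin{lemma}\label{lem:rigid}
The map $c_a:\cB_h\to\cT$ is an immersion.
\end{lemma}

They are proved in Sections \ref{sec:nec}, \ref{sec:proper}, \ref{sec:top} and \ref{sec:rigid} respectively, and Theorem \ref{thm:param} follows in Section \ref{ssec:param}.

The method is the one by which Chen and Schlenker \cite{CS} parameterize hyperideal anti-de Sitter polyhedra. For rigidity they pass to a polar dual and apply the infinitesimal Pogorelov map, which is defined on both sides of the quadric at infinity. For properness they magnify a degeneration by pure translations, and they read the degree on a stratum where it is known. Our surfaces are equivariant, so there is no closed Euclidean surface to compare them with. We use the Pogorelov map instead to move a convex surface \emph{through} the quadric, from hyperbolic to de Sitter space. Its infinitesimal bendings then form a monotone path of Lagrangian subspaces, and a Maslov index replaces Alexandrov's rigidity theorem.

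In Section \ref{sec:action} we use Theorem \ref{thm:param} to write the gravitational action as a function $W(h,c)$, with $c\in\cT$. The main point is that an expanding sandwich gives the \emph{unique} minimum of $W(h_1,\cdot)-W(h_0,\cdot)$. All the main results follow from this.

Several ingredients have precedents. The monotonicity formula is a form of Blaschke's integral formula, and a related polyhedral monotonicity appears in \cite{IS}. The minimum principle is a Weierstrass calibration argument; see \cite{Mon} for Hamilton--Jacobi theory in dimension $2+1$. A difference of two energies on $\cT$, proper under a domination condition, was used by Tholozan \cite{Tho} for closed anti-de Sitter manifolds.

\section{Background materials}

\subsection{Normal variations}

For a slice we set $H=\tr B$, $\II=h(B\cdot,\cdot)$, $\III=h(B\cdot,B\cdot)$ and
$$P=Hh-\II~.$$
The tensor $P$ is divergence-free. It is positive definite when $B>0$, and it satisfies $\tr P=H$ and $\langle P,\II\rangle=2\det B$. When $B>0$, the metric $\III$ has curvature $K_h/\det B$, and $B^{-1}$ is a Codazzi tensor for it. Under a normal variation $fn$ we have $\delta B=\nabla^2f-f(B^2-\kappa)$, and therefore
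\begin{equation}\label{eq:var}
\delta h=2f\II~,\qquad \delta\III=2\kappa f\II+\mathcal L_{B^{-1}\nabla f}\III~,\qquad \delta\det B=\langle P,\nabla^2f\rangle-fH(\det B-\kappa)~.
\end{equation}

\subsection{Slices of constant curvature}\label{ssec:K}

Let $M$ be a spacetime containing an expanding slice. The following facts come from \cite{Mes,Sca,BBZ}.
\begin{itemize}
\item If $\kappa\geq0$, then $M$ contains no contracting slice. It is foliated by the slices $G_a$, $a\in(\kappa,\infty)$.
\item If $\kappa=-1$, expanding slices lie in the past of the convex core and contracting slices lie in its future. The past of the core is foliated by the $G_a$, $a\in(0,\infty)$.
\end{itemize}
In all cases $a$ decreases towards the future. On $G_a$ the last operator in \eqref{eq:var} is invertible, by the maximum principle. So $G_a$ depends smoothly on $a$ and on $M$.

Fix $a$. The classes in $\cT$ of the first and third fundamental forms of $G_a$ parameterize these spacetimes by $\cT\times\cT$, see \cite{Lab92,BMS}.

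\begin{lemma}\label{lem:compare}
Let $\Sigma$ be an expanding slice. If $\det B<a$ on $\Sigma$, then $\Sigma$ lies in the strict future of $G_a$. If $\det B>a$, it lies in the strict past of $G_a$. If $\det B=a$, then $\Sigma=G_a$.
\end{lemma}

\begin{proof}
Let $G_b$ be the earliest leaf meeting $\Sigma$. At a contact point the shape operator of $\Sigma$ is at least that of $G_b$, so $b\leq\max_\Sigma\det B$. In the same way the latest leaf $G_{b'}$ meeting $\Sigma$ has $b'\geq\min_\Sigma\det B$.
\end{proof}

\subsection{Duality}

Let $\kappa=\pm1$. The model space is the quadric $\langle x,x\rangle=\kappa$ in $\R^{3,1}$ or in $\R^{2,2}$. An expanding slice $\Sigma$ develops to an equivariant map $x$ on $\tilde S$, with normal $n$ and $dn=dx\circ B$. The map $n$ parameterizes the \emph{dual surface} $\Sigma^\vee$, which has induced metric $\III$ and principal curvatures inverse to those of $\Sigma$.

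For $\kappa=1$ the dual surfaces are the closed strongly convex surfaces of the hyperbolic end dual to $M$. For $\kappa=-1$ they are the contracting slices of $M$. In both cases $\Sigma_1$ is in the future of $\Sigma_0$ if and only if $\Sigma_0^\vee$ is on the convex side of $\Sigma_1^\vee$. A normal variation $fn$ moves $\Sigma^\vee$ away from its convex side with normal speed $f$. See \cite{BBZ}.

\subsection{Flat spacetimes}\label{ssec:flat}

Let $\kappa=0$. The linear holonomy of $M$ defines a hyperbolic surface $X$. The Gauss map of any expanding slice is an isometry from $(S,\III)$ to $X$, so $c_a=X$ for all $a$.

A slice is described by its support function $u(n)=\langle x,n\rangle$ on $\HH^2$, and $B^{-1}=\nabla^2u-u\Id$. Moving the slice to the future decreases $u$. The support function $v$ of the whole of $\tilde M$ has a convex homogeneous extension, and $v-u$ is a positive function on $X$. The measure $\Delta v-2v$ has total mass $\ell_X(\lambda)$ on $X$, where $\lambda$ is the measured lamination dual to the initial singularity \cite{Mes,BaFi}. As $a\to\infty$, the length of a closed curve $\gamma$ in $G_a$ converges to $i(\lambda,\gamma)$, see \cite{Bel}.

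\section{Necessity}\label{sec:nec}

In this section we prove Proposition \ref{prop:nec}.

\subsection{Closed geodesics}

The Gauss equation gives $K_h<\kappa$. For $\kappa=1$ we recall the argument of \cite{HR,Sch96} for closed geodesics, since our surfaces need not be embedded in de Sitter space.

Let $x(s)$, $s\in\R/L\mathbb Z$, be a closed geodesic of $\tilde\Sigma$ with unit speed. Let $b(s)$ be its unit normal in the slice, and write $n'=kx'+\mu b$, so that $k>0$ and $b'=\mu n$. The annulus
$$(s,t)\mapsto\cosh t\,n(s)+\sinh t\,b(s)$$
is immersed in $\HH^3$, with unit normal $x(s)$ and metric $k^2\cosh^2t\,ds^2+(dt+\mu\,ds)^2$. It therefore contains a closed geodesic, which crosses each ruling once. The total curvature of this curve in $\HH^3$ is at most $\int|x'|\,ds=L$. Fenchel's theorem in $\HH^3$ gives $L>2\pi$.

\subsection{Convex foliations}

Consider $S\times\R$ with a Riemannian metric, or with a Lorentzian metric for which the vertical lines are timelike. We call a function on $S$ \emph{convex} if the region above its graph is strongly convex and, in the Lorentzian case, the graph is spacelike.

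\begin{lemma}\label{lem:cut}
Let $(u_t)_{t\in[0,1]}$ be a smooth monotone family of convex functions, and let $w$ be a convex function lying strictly between $u_0$ and $u_1$. Then there is a smooth monotone family of convex functions from $\max(u_0,w)$ to $\max(u_1,w)$.
\end{lemma}

\begin{proof}
Let $r$ be the vertical coordinate, and set $\Phi_t=e^{C(u_t-r)}-1$ and $\Psi=e^{C(w-r)}-1$. For $C$ large there is $\delta>0$ such that each of these functions has positive definite Hessian wherever its absolute value is less than $\delta$. In the Lorentzian case it also has timelike differential there.

Let $m$ be a regularized maximum. This is a smooth convex function on $\R^2$, non-decreasing in each variable, with $\max\leq m\leq\max+\epsilon$, and equal to $\max$ when its arguments differ by more than $\epsilon$. For $\epsilon$ small the zero set of $m(\Phi_t,\Psi)$ is a graph, monotone in $t$, with the required endpoints.

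Near a point of this graph, either $m(\Phi_t,\Psi)$ equals one of the two functions, or both are less than $\delta$ in absolute value. In both cases its Hessian is positive definite. In the Lorentzian case its differential is a convex combination of timelike covectors from the same cone.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:nec}]
For $\kappa=0$ we interpolate linearly between the support functions of $\Sigma_0$ and $\Sigma_1$.

Let $\kappa=\pm1$. Apply Lemma \ref{lem:cut} to the family $(G_a)$ and to $\Sigma_0$. This gives a monotone family of expanding slices from $\Sigma_0$ to a slice in the strict future of $\Sigma_1$. Now apply the lemma to the dual family and to $\Sigma_1^\vee$, with the vertical direction pointing to the convex side. Dualizing back, we get a monotone family of expanding slices from $\Sigma_0$ to $\Sigma_1$.

Write these slices as graphs of functions $u_t$, with $\partial_tu_t\geq0$ and $u_0<u_1$. For $\epsilon$ small, the functions $(1-\epsilon)u_t+\epsilon((1-t)u_0+tu_1)$ are convex and have positive derivative in $t$. Their graphs foliate the sandwich.
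\end{proof}

We parameterize such a foliation by its normal flow, so that $\partial_th_t=2f_t\II_t$ with $f_t>0$. Then \eqref{eq:var} gives the following statement; compare \cite{Bel}.

\begin{corollary}\label{cor:mono}
In an expanding sandwich, $h_1>h_0$ after an isotopy. After another isotopy, $\III_1>\III_0$ if $\kappa=1$, and $\III_1<\III_0$ if $\kappa=-1$.
\end{corollary}

\section{Properness}\label{sec:proper}

Here $\kappa=1$. We use the following result, which is \cite[Th\'eor\`eme 5.6]{Sch96}.

\begin{theorem}\label{thm:pleat}
Let $x_k$ be spacelike immersions of $\tilde S$ in de Sitter space, with $\det B_k\geq\delta>0$. Assume that the induced metrics converge smoothly to a complete metric $h$, and that the $1$-jets at a point $p$ converge. After extraction, either $(x_k)$ converges smoothly near $p$, or there is a complete $h$-geodesic through $p$ on which $(x_k)$ converges to an isometric parameterization of a geodesic.
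\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:proper}]
Let $\Sigma_k\subset M_k$ be the slice with data $(h_k,B_k)$.

\medskip\noindent\textbf{Step 1. The spacetimes converge.}
Choose $b>a$ with $b>1-K_{h_k}$ for all $k$. By Lemma \ref{lem:compare}, the slice $G=G_b$ of $M_k$ lies in the past of both $\Sigma_k$ and $G_a$. By Corollary \ref{cor:mono}, up to isotopy, its induced metric is less than $h_k$ and its third fundamental form is less than that of $G_a$.

Both forms have fixed constant curvature and bounded length spectrum, so they are bounded in $\cT$. After extraction and isotopy, the data of $G$ converge smoothly. The future of $G$ and the exterior of $G^\vee$ are given by the normal flows, so they converge too.

\medskip\noindent\textbf{Step 2. The surfaces $\Sigma_k^\vee$ stay at bounded distance from $G^\vee$.}
Suppose that the largest distance $d_k$ tends to infinity. Let $r_k$ be the normal ray from $G^\vee$ to a farthest point. Let $\mathsf H_t$ be the half-space orthogonal to $r_k$ at $r_k(t)$, on the far side from $G^\vee$. By Step 1 there is an $R$, independent of $k$, such that $\mathsf H_R$ is embedded in the end. The part $C_k$ of $\mathsf H_R$ lying on the convex side of $\Sigma_k^\vee$ is a compact convex subset of $\HH^3$, and it contains $r_k([R,d_k])$.

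\emph{A thin part.} The area of $\Sigma_k^\vee$ is $\int(1-K_{h_k})\,da$, which is bounded. By the coarea formula there are $t_k\in[R+1,d_k-3]$ such that the perimeter of $C_k\cap\partial\mathsf H_{t_k+2}$ tends to $0$. Joining points of $C_k$ to $r_k(t_k+3)$, we see that the part of $C_k$ between $\partial\mathsf H_{t_k-1}$ and $\partial\mathsf H_{t_k+1}$ lies within distance $o(1)$ of $r_k$.

We magnify this part by a pure translation along $r_k$. That is, we use the Klein model with $r_k(t_k)$ at the origin and $r_k$ along the $z$-axis. In the slab $|z|\leq1/2$, the set $C_k$ contains the axis and lies in a cylinder of radius $\epsilon=\epsilon_k\to0$.

Let $p(\phi,z)$ be the Euclidean support function of the section at height $z$. It takes values in $[0,\epsilon]$, it is $\epsilon$-Lipschitz in $\phi$, and $p_{zz}<0$. Hence $|p_z|\leq4\epsilon$ on the band $|z|\leq1/4$. The Euclidean unit normal $N$ is proportional to $(e^{i\phi},-p_z)$, and the tangent planes along the band are at distance $\varrho=O(\epsilon)$ from the origin. The dual point of such a plane is $(N,\varrho)/\sqrt{1-\varrho^2}$. So on the band
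\begin{equation}\label{eq:band}
h_k\leq |dN|^2/(1-\varrho^2)~.
\end{equation}
In particular the band has $h_k$-area $O(\epsilon)$.

\emph{A short loop.} Set $\sigma(\phi)=2(p(\phi,1/4)-p(\phi,-1/4))$, so that $|\sigma'|\leq4\epsilon$. There is a unique $z(\phi)\in(-1/4,1/4)$ with $p_z(\phi,z(\phi))=\sigma(\phi)$, and it is smooth in $\phi$. This defines a simple loop in the band, along which $N$ is proportional to $(e^{i\phi},-\sigma(\phi))$. By \eqref{eq:band} its $h_k$-length is at most $2\pi+o(1)$.

\emph{The enclosed area.} Let $\Delta$ be the disk of $\Sigma_k^\vee$ on which $z\geq0$. Its boundary is a convex plane curve of total curvature $2\pi+o(1)$, and the surface meets its plane at an angle $\pi/2+O(\epsilon)$. So the total geodesic curvature of $\partial\Delta$ in $\Sigma_k^\vee$ is $o(1)$. The $h_k$-area of $\Delta$ is the integral of the extrinsic curvature of $\Sigma_k^\vee$, which exceeds its intrinsic curvature. By Gauss--Bonnet this area is at least $2\pi-o(1)$. The disk bounded by our loop differs from $\Delta$ only inside the band, so it also has $h_k$-area at least $2\pi-o(1)$.

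\emph{Conclusion.} The limit metric is admissible. So there is $k_0\in(0,1)$ such that, for $k$ large, $K_{h_k}\leq k_0$ and $(\tilde S,h_k)$ has no closed geodesic shorter than $2\pi/\sqrt{k_0}$. Then $(\tilde S,h_k)$ is CAT$(k_0)$, see \cite[II.4.16]{BH}. By Reshetnyak's majorization theorem \cite{Res} and the spherical isoperimetric inequality, a simple loop of length at most $2\pi+o(1)$ encloses an area at most
$$\frac{2\pi}{1+\sqrt{1-k_0}}+o(1)~.$$
This is less than $2\pi$ by a fixed amount, a contradiction.

\medskip\noindent\textbf{Step 3. Smooth convergence.}
By Step 2 and duality, $\Sigma_k$ lies between $G$ and a fixed level of the time distance $t$ from $G$. Its $1$-jets are determined by unit vectors based at points of $\Sigma_k^\vee$, so they stay in a compact set.

If no subsequence converges smoothly, Theorem \ref{thm:pleat} gives a complete spacelike geodesic in a compact region of the limit spacetime. The levels of $t$ are expanding slices, so $e^{-Ct}$ has positive definite Hessian on this region for $C$ large. Along the geodesic this function is bounded and has second derivative bounded below by a positive constant, which is impossible.
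\end{proof}

\section{Topology}\label{sec:top}

The next lemma is classical, see \cite{Vek,LS}. It will be used twice.

\begin{lemma}\label{lem:vekua}
Let $\nabla$ be a torsion-free connection on $S$, let $q$ be a definite symmetric $2$-tensor, and let $\tau$ be a $1$-form. If the symmetric part of $\nabla\tau$ is pointwise proportional to $q$, then $\tau=0$.
\end{lemma}

\begin{proof}
In a conformal coordinate for $q$, write $\tau=\bar w\,dz+w\,d\bar z$. The equation $\nabla\tau(\partial_{\bar z},\partial_{\bar z})=0$ has the form $\partial_{\bar z}w=A_1w+A_2\bar w$. By the similarity principle, either $\tau=0$ or the vector field dual to $\tau$ has isolated zeros of positive index. The second case contradicts $\chi(S)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
The set $\cB_h$ is defined by the equation $d^\nabla B=0$ on positive symmetric tensors of prescribed determinant. The linearization is $D\mapsto d^\nabla D$, on symmetric $D$ with $\tr(B^{-1}D)=0$. It is elliptic. Deforming $B$ to $\Id$ turns it into the $\bar\partial$-operator on quadratic differentials, so its index is $6g-6$.

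An element of the cokernel is a vector field $Z$ with $\int\langle\operatorname{cof}D,\nabla JZ\rangle\,da=0$ for all such $D$. The tensors $\operatorname{cof}D$ are exactly the symmetric tensors orthogonal to $\II$. So the symmetric part of $\nabla JZ$ is proportional to $\II$, and $Z=0$ by Lemma \ref{lem:vekua}. The implicit function theorem and elliptic regularity give the first statement.

For $\kappa=1$, multiplying an admissible metric by a constant larger than $1$ keeps it admissible. Any compact path of metrics becomes admissible after multiplication by a large constant. This gives the second statement.
\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section we prove Lemma \ref{lem:rigid} and then Theorem \ref{thm:param}. Let $D\in T_B\cB_h$ be such that $dc_a(D)=0$. We must show that $D=0$.

\subsection{The cases $\kappa\leq0$}\label{ssec:nonpos}

Let $\kappa=-1$. The slices $\Sigma$ and $G_a^\vee$ bound a region with strongly convex boundary, and the deformation preserves its boundary metric at first order, up to isotopy. So $D=0$ by the infinitesimal rigidity theorem of \cite[\S1.1]{PSS}.

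Let $\kappa=0$. The variation of the linear holonomy is the class of the $\R^{2,1}$-valued form $dx\circ JD$. So this form is the differential of an equivariant field $dx(Z)+\phi n$. This means that
$$d\phi+\II(Z,\cdot)=0~,\qquad \nabla Z+\phi B=JD~.$$
Since $JD$ is traceless, $\operatorname{div}(B^{-1}\nabla\phi)=H\phi$. Hence $\phi=0$, $Z=0$ and $D=0$.

We assume until Section \ref{ssec:param} that $\kappa=1$.

\subsection{The infinitesimal Pogorelov map}

The infinitesimal Pogorelov map shows that infinitesimal isometric deformations are a projective notion, see \cite{CS,Izm}. We use it in a form which makes no reference to the quadric.

Let $\rho$ be the holonomy of a de Sitter spacetime, and let $V$ be the associated flat bundle with fiber $\Lambda^2\R^{3,1}\cong\mathfrak{so}(3,1)$. Identify $\Lambda^4\R^{3,1}$ with $\R$. Then
$$\omega([\alpha],[\alpha'])=\int_S\alpha\wedge\alpha'$$
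is a symplectic form on $H^1(S,V)$.

By a \emph{convex surface} we mean a $\rho$-equivariant map $y:\tilde S\to\R^{3,1}$ with two properties. First, $y$ and $dy$ span a hyperplane $\ker\nu$ at each point. Second, $q=\nu(d^2y)$ is negative definite for some equivariant choice of the linear form $\nu$. We assume nothing about the sign of $\langle y,y\rangle$. Choose an equivariant vector $\zeta$ with $\nu(\zeta)=1$. Then
$$d^2y=dy\circ\nabla+q\,\zeta+r\,y$$
for a torsion-free connection $\nabla$ and a symmetric tensor $r$. All the surfaces below belong to one connected family, so we can orient $\R^{3,1}$ in such a way that $y\wedge\zeta\wedge dy(e_1)\wedge dy(e_2)>0$ for positive bases $(e_1,e_2)$.

A \emph{bending form} of $y$ is a closed $V$-valued $1$-form $\alpha=y\wedge(dy\circ A)$, where $A$ is an endomorphism of $TS$. Expanding $d\alpha$ shows that $\alpha$ is closed if and only if
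\begin{equation}\label{eq:bend}
\tr A=0~,\qquad A\text{ is $q$-symmetric}~,\qquad d^\nabla A=0~.
\end{equation}
In particular $\det A<0$ wherever $A\neq0$. Let $L(y)\subset H^1(S,V)$ be the space of classes of bending forms.

\begin{lemma}\label{lem:lagr}
The map $\alpha\mapsto[\alpha]$ is injective on bending forms. The subspace $L(y)$ is Lagrangian and depends smoothly on $y$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=dY$ for a section $Y$ of $V$. Let $\tau$ be the scalar $1$-form $Y\wedge y\wedge dy$. Since $\alpha\wedge y=0$,
$$(\nabla_v\tau)(w)=Y\wedge dy(v)\wedge dy(w)+q(v,w)\,Y\wedge y\wedge\zeta~.$$
The first term is skew, so $\tau=0$ by Lemma \ref{lem:vekua}, and both terms vanish. Thus $Y$ has zero product with $y\wedge\R^{3,1}$ and with $dy(e_1)\wedge dy(e_2)$. This forces $Y=y\wedge dy(Z)$ for a vector field $Z$. Then $0=dY\wedge y=dy\wedge dy(Z)\wedge y$, so $Z=0$ and $Y=0$.

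This proves injectivity. It also shows that $H^0(S,V)=0$, so that $\dim H^1(S,V)=12g-12$. The system \eqref{eq:bend} is elliptic of index $6g-6$, so $\dim L(y)\geq6g-6$. Two bending forms have zero wedge product, because both contain the factor $y$. Hence $L(y)$ is Lagrangian. The solution space of \eqref{eq:bend} has constant dimension, so it varies smoothly.
\end{proof}

Let $\Sigma$ be an expanding slice. Both $x=x_\Sigma$ and $n=n_\Sigma$ are convex surfaces, with $\nu=\langle n,\cdot\rangle$ and $\nu=\langle x,\cdot\rangle$ respectively.

A variation $D\in T_B\cB_h$ changes the flat connection of the adapted frame by the closed form
$$(dx\circ D)\wedge n=-n\wedge(dn\circ B^{-1}D)~.$$
This is a bending form of $n$, and its class is the variation of the holonomy. By Lemma \ref{lem:lagr} and a dimension count, $T_B\cB_h$ is identified with $L(n_\Sigma)$. Exchanging the roles of $x$ and $n$, we see that $L(x_\Sigma)$ consists of the variations of the holonomy under deformations of $\Sigma$ which preserve $\III$.

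Lemma \ref{lem:rigid} is therefore the case $\Sigma'=G_a$ of the following statement.

\begin{proposition}\label{prop:trans}
For any two expanding slices $\Sigma,\Sigma'$ of a de Sitter spacetime, $L(n_\Sigma)\cap L(x_{\Sigma'})=0$.
\end{proposition}

We first prove a special case.

\begin{lemma}\label{lem:anchor}
For every $b>1$, the slice $G=G_b$ satisfies $L(n_G)\cap L(x_G)=0$.
\end{lemma}

\begin{proof}
A class in the intersection gives two equivariant first-order deformations of $G$ with the same cocycle. The first preserves $h$ and the second preserves $\III$. By the Gauss equation both preserve $\det B$.

Their difference is an invariant vector field along $G$. Its normal part lies in the kernel of the last operator in \eqref{eq:var}, so it vanishes. Hence the first deformation preserves $h$, and preserves $\III$ up to isotopy. Since $\det B$ is constant, a constant multiple of $B$ solves \eqref{eq:GC} with $\kappa=0$. Section \ref{ssec:nonpos} then shows that this deformation is zero.
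\end{proof}

\subsection{Monotonicity}

A path $(L_t)$ of Lagrangians is \emph{positive} if $\omega(v_t,\dot v_t)>0$ for every smooth family $v_t\in L_t$, at each time where $v_t\neq0$.

\begin{lemma}\label{lem:positive}
Let $(y_t)$ be a smooth family of convex surfaces with the same holonomy, such that $\nu(\dot y)>0$. Then $(L(y_t))$ is a positive path.
\end{lemma}

\begin{proof}
Let $\alpha_t=y_t\wedge\xi_t$ be a smooth family of bending forms, with $\xi=dy\circ A$. In the product of $\alpha$ with $\dot\alpha=\dot y\wedge\xi+y\wedge\dot\xi$, only the first term contributes. So
$$(\alpha\wedge\dot\alpha)(e_1,e_2)=-2\det A\cdot y\wedge\dot y\wedge dy(e_1)\wedge dy(e_2)~.$$
This is non-negative, and positive wherever $A\neq0$.
\end{proof}

The lemma applies to three kinds of families.
\begin{enumerate}[(a)]
\item The surfaces $n$, when a slice moves to the future with speed $f>0$. Here $\nu(\dot n)=f$.
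\item The surfaces $x$, when a slice moves to the past with speed $f>0$. Here $\nu(\dot x)=f$.
\item For a fixed slice $\Sigma$, the surfaces $y_s(\Sigma)=\cos s\,n+\sin s\,x$, with $s\in[0,\pi/2]$.
\end{enumerate}
In case (c) we take $\nu=\langle\sin s\,n+\cos s\,x,\cdot\rangle$. Then $\nu(\partial_sy)=1$, and
$$q=-h\big((\sin s\,B+\cos s)\cdot,(\cos s\,B+\sin s)\cdot\big)<0~.$$
This family starts in hyperbolic space, crosses the sphere at infinity at $s=\pi/4$, and ends in de Sitter space.

For a piecewise smooth positive path $(L_t)_{t\in[0,1]}$, set
$$\mathsf N=\sum_{0<t\leq1}\dim(L_t\cap L_0)~.$$
We use three standard facts \cite{Arn,RS}.
\begin{itemize}
\item The number $\mathsf N$ is a Maslov index, up to an additive constant. It does not change under deformations through positive paths with $L_1$ transverse to $L_0$.
\item It vanishes on a short enough piece of a smooth positive path.
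\item If $\mathsf N=0$, then the $L_t$ are pairwise transverse. Indeed, in the affine chart of Lagrangians transverse to $L_0$, they form a strictly monotone family of quadratic forms.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
\textbf{Step 1. The path $s\mapsto L(y_s(G_b))$ has $\mathsf N=0$.}
By Lemma \ref{lem:anchor} its endpoints are transverse, for every spacetime and every $b$. These data range over the connected set $\cT\times\cT\times(1,\infty)$. So we may assume that the spacetime is Fuchsian and that $b$ is close to $1$.

In that case $x=\cosh r\,e+\sinh r\,m$ and $n=\sinh r\,e+\cosh r\,m$. Here $e$ is an invariant unit vector, $m$ parameterizes $\HH^2\subset e^\perp$, and $\coth^2r=b$. So $y_s$ is proportional to $m+\lambda e$, where $\lambda$ increases from $\tanh r$ to $\coth r$. As $b\to1$, this is an arbitrarily short piece of the positive path $\lambda\mapsto L(m+\lambda e)$ near $\lambda=1$. Hence $\mathsf N=0$.

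\medskip\noindent\textbf{Step 2. A longer path.}
Choose $G=G_b$ in the strict past of $\Sigma$ and $\Sigma'$, and a slice $\Sigma''$ in their strict future. Let $\mathcal F$ be a piecewise smooth foliation by expanding slices from $G$ to $\Sigma''$. Consider the positive path obtained by following (a) along $\mathcal F$, then (c) for $\Sigma''$, then (b) back along $\mathcal F$. It goes from $L(n_G)$ to $L(x_G)$.

Replacing $\Sigma''$ by earlier leaves of $\mathcal F$ deforms it to the path of Step 1, with fixed endpoints. So it has $\mathsf N=0$. That is, all its points after the first are transverse to $L(n_G)$.

\medskip\noindent\textbf{Step 3. Conclusion.}
By Proposition \ref{prop:nec} there are such foliations $\mathcal F$ and $\mathcal F'$ having $\Sigma$ and $\Sigma'$, respectively, as leaves. Follow (a) along $\mathcal F$, then (c) for $\Sigma''$, then (b) back along $\mathcal F'$. By Step 2, applied to both foliations, this positive path has $\mathsf N=0$. It passes through $L(n_\Sigma)$ and later through $L(x_{\Sigma'})$, so these two subspaces are transverse.
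\end{proof}

\subsection{The proof of Theorem \ref{thm:param}}\label{ssec:param}

By Proposition \ref{prop:top} and Lemma \ref{lem:rigid}, $c_a$ is a local diffeomorphism, depending smoothly on $h$. It remains to show that it is bijective.

For $\kappa=0$ the point $c_a$ is the linear holonomy, and bijectivity is proved in \cite{TV,LS}.

For $\kappa=-1$, prescribing $c_a$ amounts to prescribing a metric of constant curvature $-1-1/a$ on the contracting slice $G_a^\vee$. Bijectivity is then the main theorem of \cite{PSS}.

For $\kappa=1$, join $h$ by a path $(h_t)$ of admissible metrics to a metric of constant curvature $1-a$. The map $(t,B)\mapsto(t,c_a(B))$, defined for $B\in\cB_{h_t}$, is a local homeomorphism to $[0,1]\times\cT$. It is proper by Lemma \ref{lem:proper}, so it is a covering. At the end of the path the slice is $G_a$, by Lemma \ref{lem:compare}, and the map is bijective by Section \ref{ssec:K}. So the covering has one sheet. \qed

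\section{The action}\label{sec:action}

\subsection{First variation}

For a smooth family of expanding slices, in possibly varying spacetimes, set
$$\beta(\Sigma)=\frac12\int_S\langle P,\delta h\rangle\,da~.$$
Let $\beta^\vee(\Sigma)$ be the same expression with $(h,B)$ replaced by $(\III,B^{-1})$. Both vanish on variations by isotopies, by the Codazzi equation.

The quantity $\int_\Sigma H\,da=\int\tr\sqrt{h^{-1}\III}\,da$ is a symmetric function of the two metrics $h$ and $\III$. Differentiating it gives
\begin{equation}\label{eq:H}
\delta\int_\Sigma H\,da=\beta(\Sigma)+\beta^\vee(\Sigma)~.
\end{equation}
We also need the smooth Schl\"afli formula \cite{RiS,SS}, which is the first variation of the Einstein--Hilbert action with its boundary term. For two slices of the same spacetime, it states that
\begin{equation}\label{eq:schlafli}
\delta\Big(\int_\Sigma H\,da-\int_{\Sigma'}H\,da-2\kappa\Vol(\Sigma',\Sigma)\Big)=\beta(\Sigma)-\beta(\Sigma')~.
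\end{equation}
Here the volume is counted positively where $\Sigma$ is in the future of $\Sigma'$, and negatively elsewhere.

Fix $a$. The third fundamental form of $G_a$ has constant curvature, so $\beta^\vee(G_a)=p(\delta c_a)$ for a covector $p=p(M)\in T^*_{c_a}\cT$. By \eqref{eq:H}, $p$ is the differential of $\int_{G_a}H\,da$ with respect to the second factor of $\cT\times\cT$. Bonsante, Mondello and Schlenker \cite[\S1]{BMS} proved that this partial differential defines a diffeomorphism $\cT\times\cT\to T^*\cT$. So \emph{$M$ is determined by $(c_a,p)$}.

Set $\cW=\int_\Sigma H\,da-2\kappa\Vol(G_a,\Sigma)$. By \eqref{eq:H} and \eqref{eq:schlafli},
\begin{equation}\label{eq:dW}
\delta\cW=\beta(\Sigma)+p(\delta c_a)~.
\end{equation}
For $h$ admissible and $c\in\cT$, let $B(h,c)$ be the solution given by Theorem \ref{thm:param}. Let $W(h,c)$ be the corresponding value of $\cW$. It depends only on the isotopy class of $h$. Formula \eqref{eq:dW} gives the following lemma.

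\begin{lemma}\label{lem:critical}
A point $c$ is critical for $W(h_1,\cdot)-W(h_0,\cdot)$ if and only if the slices with data $(h_0,B(h_0,c))$ and $(h_1,B(h_1,c))$ lie in the same spacetime.
\end{lemma}

\subsection{The proof of Theorem \ref{thm:unique}}\label{ssec:unique}

\begin{proposition}\label{prop:min}
Consider an expanding sandwich with boundary metrics $(h_0,h_1)$, in a spacetime with $c_a=c$. Then $c$ is the unique global minimum point of $F=W(h_1,\cdot)-W(h_0,\cdot)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:nec} the sandwich is foliated by expanding slices. Their data $(h_t,B_t)$ satisfy $\partial_th_t=2f_t\II_t$ with $f_t>0$. Each $h_t$ is admissible, and $B_t=B(h_t,c)$.

Let $c'\in\cT$, and set $B'_t=B(h_t,c')$. By \eqref{eq:dW},
$$\frac d{dt}W(h_t,c')=\int_Sf_t\,\langle P'_t,\II_t\rangle\,da_t~.$$
The Gauss equation gives $\det B_t'=\det B_t$. So the eigenvalues of $B_t^{-1}B_t'$ are positive numbers $r$ and $1/r$, and
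$$\langle P'_t,\II_t\rangle=\tr B_t\tr B_t'-\tr(B_tB_t')=(r+1/r)\det B_t~.$$
Therefore
$$F(c')-F(c)=\int_0^1\!\!\int_Sf_t\,(r+1/r-2)\det B_t\,da_t\,dt\geq0~.$$
Equality forces $r\equiv1$. Then $B'_t=B_t$, and $c'=c$.
\end{proof}

Consider two expanding sandwiches with the same boundary metrics. By Proposition \ref{prop:min} they have the same $c_a$. By Theorem \ref{thm:param} they have the same data $(h_0,B_0)$ and $(h_1,B_1)$.

Each of these two pairs gives a marked isometry between the ambient spacetimes. The two isometries differ by a marked automorphism. This automorphism preserves $G_a$ and acts on it as an isometry isotopic to the identity, so it is trivial. Hence one isometry matches both boundary slices, which proves uniqueness.

Now perturb $(h_0,h_1)$. Admissibility is an open condition, and $c$ is a strict minimum point, so the perturbed function $F$ has a critical point near $c$. By Lemma \ref{lem:critical} the perturbed metrics are induced on two slices of one spacetime. These slices are close to the original ones, so they are disjoint. \qed

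\begin{proof}[Proof of Corollary \ref{cor:all}]
Each boundary slice is expanding or contracting. If both are expanding, then $h_1$ has larger area than $h_0$, by Corollary \ref{cor:mono}. If both are contracting, it has smaller area. So Theorem \ref{thm:unique} and its time reverse leave at most one sandwich of these two types. By Section \ref{ssec:K}, the only other possibility is that $\kappa=-1$, with $\Sigma_0$ expanding and $\Sigma_1$ contracting. This is the case covered by \cite{PSS}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:exist}}

Corollary \ref{cor:mono} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). It suffices to show that $F=W(h_1,\cdot)-W(h_0,\cdot)$ tends to $+\infty$ at infinity in $\cT$. Indeed, $F$ then has a minimum, and Lemma \ref{lem:critical} places the two slices in one spacetime. The hypothesis on the curvatures gives $\min\det B_0>\max\det B_1$. By Lemma \ref{lem:compare}, some $G_b$ then lies in the strict future of $\Sigma_0$ and the strict past of $\Sigma_1$.

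\subsubsection{The case $\kappa=0$}

Here $W(h,X)=\int H\,da$. Let $L_h$ be the Liouville current of a negatively curved metric $h$, normalized by $i(L_h,\gamma)=\ell_h(\gamma)$, see \cite{Bon,Ota}.

\begin{lemma}\label{lem:current}
There is a constant $C=C(h)$ such that, for all $X\in\cT$,
$$i(L_h,L_X)\leq W(h,X)\leq i(L_h,L_X)+C~.$$
\end{lemma}

\begin{proof}
The $X$-length of a geodesic current is at most the $\III$-length of its realization by $h$-geodesics. Let $k_1,k_2$ be the principal curvatures. Applying this to $L_h$ gives
$$i(L_h,L_X)\leq\frac12\int_S\int_0^\pi\sqrt{k_1^2\cos^2\theta+k_2^2\sin^2\theta}\,d\theta\,da\leq\int_S(k_1+k_2)\,da~.$$

For the upper bound we use the notation of Section \ref{ssec:flat}. We have
$$W(h,X)=\int_X(\Delta u-2u)=\ell_X(\lambda)+2\int_X(v-u)~.$$
Let $T$ be the maximum of $v-u$. At a maximum point, choose a linear function $l\leq v$ which touches $v$ there. Then $l-u$ also has a maximum equal to $T$ at this point, and $\nabla^2l=l\Id$. So $B^{-1}\geq T\Id$ at this point. Hence $T^2\leq1/\min|K_h|$, and the last integral is bounded independently of $X$.

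Finally, $G_b$ lies in the past of the slice for $b$ large. By Corollary \ref{cor:mono}, letting $b\to\infty$, we get $i(\lambda,\gamma)\leq\ell_h(\gamma)$ for every closed curve $\gamma$. Weighted closed curves are dense in the space of currents, so $\ell_X(\lambda)=i(\lambda,L_X)\leq i(L_h,L_X)$.
\end{proof}

Let $X_k$ diverge in $\cT$. After extraction, $L_{X_k}/t_k$ converges to a non-zero measured lamination $\mu$, for some $t_k\to\infty$, see \cite{Bon}. By Lemma \ref{lem:current},
$$F(X_k)/t_k\to\ell_{h_1}(\mu)-\ell_{h_0}(\mu)>0~.$$
So $F(X_k)\to+\infty$.

\subsubsection{The cases $\kappa=\pm1$}

By the flat case, $(h_0,h_1)$ bounds a flat sandwich. Let $u_0,u_1$ be the support functions of its boundary, and set $\psi_i=\det(\nabla^2u_i-u_i\Id)$. These functions are the values of $-1/K_{h_i}$ transported to $X$, so $\psi_0<\psi_1$.

We use the solution of the equivariant Minkowski problem \cite{BBZ}. It says that for every smooth positive function $\psi$ on $X$, this flat spacetime contains a unique expanding slice with $\det B^{-1}=\psi$. Let $u_t$ be the solution for $(1-t)\psi_0+t\psi_1$. The linearized equation is
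$$\langle\operatorname{cof}B^{-1},\nabla^2\dot u\rangle-\dot u\tr B^{-1}=\psi_1-\psi_0>0~.$$
By the maximum principle, $u_t$ is smooth in $t$ and $\dot u<0$. We thus get a path of metrics $(h_t)$ from $h_0$ to a metric isotopic to $h_1$, with $\partial_th_t\geq2\epsilon h_t$ for some $\epsilon>0$. Their curvature is at most $\max K_{h_1}<\min(\kappa,0)$, so they are admissible for $\kappa$.

We now return to curvature $\kappa$. Let $\Sigma_t$ be the slice with data $(h_t,B(h_t,c))$. Since $P$ is positive definite, \eqref{eq:dW} gives
\begin{equation}\label{eq:coercive}
F(c)\geq\epsilon\int_0^1\!\!\int_{\Sigma_t}H\,da\,dt~.
\end{equation}
We are free to choose $a$. Take $a>\max(1-K_{h_t})$ if $\kappa=1$, and $a<\min(-1-K_{h_t})$ if $\kappa=-1$, the extrema being taken over all $t$. By Lemma \ref{lem:compare} and Corollary \ref{cor:mono}, the third fundamental form of $G_a$ is then less than that of $\Sigma_t$, up to isotopy.

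Let $\gamma$ be a simple closed curve. Average the $\III$-length over the parallel copies of $\gamma$ in an annulus, using $\III\leq H^2h_t$. This gives
$$\ell_c(\gamma)\leq C_\gamma\int_{\Sigma_t}H\,da~,$$
with $C_\gamma$ independent of $c$ and $t$. The total length of a finite filling family of curves is proper on $\cT$. So \eqref{eq:coercive} shows that $F(c)\to+\infty$ as $c\to\infty$. \qed

\begin{proof}[Proof of Corollary \ref{cor:lip}]
Every Lipschitz constant is at least $k$. Let $\Lambda>k\geq1$. The pair $(h_0,\Lambda^2h_1)$ satisfies the hypotheses of Theorem \ref{thm:exist} with $\kappa=0$. It satisfies (iii), because weighted simple closed curves are dense among measured laminations. The inverse of the diffeomorphism given by (ii) is $\Lambda$-Lipschitz.
\end{proof}

\subsection{The proof of Theorem \ref{thm:hyp}}

Extend the manifold beyond its convex boundary by the normal flow. The result is the full exterior of the concave boundary. So the manifold is the region between two disjoint strongly convex surfaces of a hyperbolic end. By duality we must show that an expanding de Sitter sandwich is determined by the third fundamental forms of its boundary.

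Let $c_a^\vee\in\cT$ be the class of the \emph{induced} metric of $G_a$. For a metric $\mathsf g$ of curvature greater than $-1$, let $\cB^\vee_{\mathsf g}$ be the space of expanding slices with $\III=\mathsf g$. As in Section \ref{sec:top}, it is a manifold of dimension $6g-6$. We claim that $c_a^\vee:\cB^\vee_{\mathsf g}\to\cT$ is a diffeomorphism.

\emph{Rigidity.} A vector in the kernel of the differential gives a class in $L(x_\Sigma)\cap L(n_{G_a})$. This class is zero by Proposition \ref{prop:trans}.

\emph{Properness.} Let $\mathsf g_k$ converge to a metric of curvature greater than $-1$, and let $c^\vee_a$ be bounded. For $b$ large, $G=G_b$ lies in the past of $\Sigma_k$ and of $G_a$. Its third fundamental form is less than $\mathsf g_k$, and its induced metric is less than that of $G_a$. So the ends converge, as in Step 1 of Section \ref{sec:proper}.

The surfaces $\Sigma_k^\vee$ have bounded area, so each has a point at bounded distance from $G^\vee$. They have bounded diameter, so they stay in a compact region. Their total mean curvature is then bounded, since by \eqref{eq:var} it increases along convex foliations. Labourie's theorem \cite[Th\'eor\`eme D]{Lab89}, which is the Riemannian version of Theorem \ref{thm:pleat}, now gives either smooth convergence or a complete geodesic in that compact region. The second case is excluded as in Step 3 of Section \ref{sec:proper}, because the equidistant surfaces of $G^\vee$ are strongly convex.

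\emph{Degree.} Metrics of curvature greater than $-1$ form a path connected set, by scaling. When $\mathsf g$ has constant curvature $1/a-1$, the slice is $G_a$ and the map is bijective. This proves the claim.

Finally set $\cW^\vee=\int_\Sigma H\,da+\int_{G_a}H\,da-\cW$. By \eqref{eq:H} and \eqref{eq:dW},
$$\delta\cW^\vee=\beta^\vee(\Sigma)+\beta(G_a)~,$$
and the last term vanishes when $c_a^\vee$ is fixed. Along a convex foliation we have $\partial_t\III=2f\,\III(B^{-1}\cdot,\cdot)$ with $f>0$, up to isotopy. Moreover $\det B^{-1}=1+K_{\III}$ is determined by $\III$. So the argument of Section \ref{ssec:unique} applies with $(h,B,\cW,c_a)$ replaced by $(\III,B^{-1},\cW^\vee,c^\vee_a)$, and it gives uniqueness. \qed

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnold, \emph{Sturm theorems and symplectic geometry}, Funct. Anal. Appl. 19 (1985).

\bibitem{BSW} R. Baierlein, D. Sharp, J. A. Wheeler, \emph{Three-dimensional geometry as carrier of information about time}, Phys. Rev. 126 (1962).

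\bibitem{BBZ} T. Barbot, F. B\'eguin, A. Zeghib, \emph{Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes. Application to the Minkowski problem in the Minkowski space}, Ann. Inst. Fourier 61 (2011).

\bibitem{BaFi} T. Barbot, F. Fillastre, \emph{Quasi-Fuchsian co-Minkowski manifolds}, in: In the tradition of Thurston, Springer, 2020.

\bibitem{BaFo} R. Bartnik, G. Fodor, \emph{On the restricted validity of the thin sandwich conjecture}, Phys. Rev. D 48 (1993).

\bibitem{BO} E. Belasco, H. Ohanian, \emph{Initial conditions in general relativity: lapse and shift formulation}, J. Math. Phys. 10 (1969).

\bibitem{Bel} M. Belraouti, \emph{Asymptotic behavior of Cauchy hypersurfaces in constant curvature space-times}, Geom. Dedicata 190 (2017).

\bibitem{Bon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).

\bibitem{BMS} F. Bonsante, G. Mondello, J.-M. Schlenker, \emph{A cyclic extension of the earthquake flow II}, arXiv:1208.1738.

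\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CS} Q. Chen, J.-M. Schlenker, \emph{Hyperideal polyhedra in the 3-dimensional anti-de Sitter space}, arXiv preprint, 2019.

\bibitem{GR} A. Gogolev, J. Marshall Reber, \emph{A counterexample to marked length spectrum semi-rigidity}, arXiv preprint, 2023.

\bibitem{GK} F. Gu\'eritaud, F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

\bibitem{HR} C. Hodgson, I. Rivin, \emph{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993).

\bibitem{Izm} I. Izmestiev, \emph{Projective background of the infinitesimal rigidity of frameworks}, Geom. Dedicata 140 (2009).

\bibitem{IS} I. Izmestiev, J.-M. Schlenker, \emph{Infinitesimal rigidity of polyhedra with vertices in convex position}, Pacific J. Math. 248 (2010).

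\bibitem{Lab89} F. Labourie, \emph{Immersions isom\'etriques elliptiques et courbes pseudo-holomorphes}, J. Differential Geom. 30 (1989).

\bibitem{Lab92} F. Labourie, \emph{Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures}, J. London Math. Soc. 45 (1992).

\bibitem{LS} F. Labourie, J.-M. Schlenker, \emph{Surfaces convexes fuchsiennes dans les espaces lorentziens \`a courbure constante}, Math. Ann. 316 (2000).

\bibitem{Mes} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007).

\bibitem{Mon} V. Moncrief, \emph{Relativistic Teichm\"uller theory: a Hamilton--Jacobi approach to $2+1$-dimensional Einstein gravity}, Surv. Differ. Geom. 12 (2008).

\bibitem{Ota} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. 131 (1990).

\bibitem{PSS} R. Prosanov, J.-M. Schlenker, G. A. Smith, \emph{On $(2,1)$-dimensional anti-de Sitter spacetimes with convex boundary}, arXiv:2610.05506.

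\bibitem{Res} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968).

\bibitem{RiS} I. Rivin, J.-M. Schlenker, \emph{The Schl\"afli formula in Einstein manifolds with boundary}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

\bibitem{RS} J. Robbin, D. Salamon, \emph{The Maslov index for paths}, Topology 32 (1993).

\bibitem{Sca} K. Scannell, \emph{Flat conformal structures and the classification of de Sitter manifolds}, Comm. Anal. Geom. 7 (1999).

\bibitem{Sch96} J.-M. Schlenker, \emph{Surfaces convexes dans des espaces lorentziens \`a courbure constante}, Comm. Anal. Geom. 4 (1996).

\bibitem{Sch06} J.-M. Schlenker, \emph{Hyperbolic manifolds with convex boundary}, Invent. Math. 163 (2006).

\bibitem{Sch26} J.-M. Schlenker, \emph{Equivariant isometric immersions of surfaces in hyperbolic space}, arXiv:2609.32300.

\bibitem{SS} J.-M. Schlenker, R. Souam, \emph{Higher Schl\"afli formulas and applications}, Compositio Math. 135 (2003).

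\bibitem{Smi} G. Smith, \emph{On the Weyl problem in Minkowski space}, Int. Math. Res. Not. (2022).

\bibitem{Tho} N. Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter 3-manifolds}, Geom. Topol. 21 (2017).

\bibitem{Thu} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem{TV} S. Trapani, G. Valli, \emph{One-harmonic maps on Riemann surfaces}, Comm. Anal. Geom. 3 (1995).

\bibitem{Vek} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon, 1962.

\bibitem{Whe} J. A. Wheeler, \emph{Geometrodynamics and the issue of the final state}, in: Relativity, groups and topology, Gordon and Breach, 1964.

\end{thebibliography}

\end{document}
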